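\documentclass[10pt, reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor={black},citecolor={black},urlcolor={black}}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Tate}{\widehat{H}^0}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The Shintani identity modulo $l$ and Tate cohomology]{The Shintani
identity modulo $l$ and Tate cohomology of Whittaker lattices for
${\rm GL}_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

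\begin{document}
\begin{abstract}
Let $E/F$ be a cyclic extension of $p$-adic fields of prime degree
$l\neq p$. Let $\pi$ be an integral generic $l$-adic representation of
$\GL_n(F)$, with base change $\Pi$. For odd $l$ and $p$, Dhar and
Nadimpalli identified the generic sub-quotient of the zeroth Tate
cohomology of the Whittaker lattice of $\Pi$: it is the Frobenius twist of
the generic constituent of $\pi$ modulo $l$. We give a short proof, which
also allows either prime to be $2$. It consists in reducing modulo $l$ the
character identity that defines base change, by means of a $p$-adic change
of variables and some linear algebra. The Bernstein center,
$\gamma$-factors and the local Langlands correspondence play no role.
\end{abstract}
\maketitle

\section{Introduction}
Let $\sigma$ be an automorphism of prime order $l\neq p$ of a reductive
group $G$ over a $p$-adic field $F$. Tate cohomology turns a smooth
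mod-$l$ representation of $G(F)\rtimes\langle\sigma\rangle$ into a
representation of $G^\sigma(F)$. Treumann and Venkatesh conjectured that
this operation realises local functoriality (\cite[Section 6.3]{TV16}).
For cyclic base change of $\GL_n$, Ronchetti settled a class of depth-zero
cuspidal cases (\cite{Ron16}). Dhar and Nadimpalli treated generic
representations, first for $l$ prime to the pro-order of $\GL_{n-1}(F)$
(\cite{DN22}), and then for all odd $l$ and $p$
(\cite[Theorem 1.1]{DN24}). In this article, we deduce their theorem
directly from the definition of base change by characters.

We fix some notation for the statement. Let $E/F$ be a Galois extension
of degree $l$, with group $\Gamma=\langle\sigma\rangle$. Let $\psi_F$ be a
non-trivial additive character of $F$, and put
$\psi_E=\psi_F\circ{\rm Tr}_{E/F}$. Let $\pi$ be an irreducible integral
generic $\overline{\mathbb{Q}}_l$-representation of $\GL_n(F)$. We write
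$r_l(\pi)$ for its semisimplified reduction, and $J_l(\pi)$ for the generic
constituent of $r_l(\pi)$. The Frobenius twist of an
$\overline{\mathbb{F}}_l$-representation $\tau$ is
$\tau^{(l)}=\tau\otimes_{\rm Fr}\overline{\mathbb{F}}_l$, where
${\rm Fr}(x)=x^l$. Let $\Pi$ be the base change of $\pi$ to $\GL_n(E)$. As
in \cite{DN24}, it is understood that $\Pi$ is generic, since the theorem
concerns its Whittaker model (see Remark \ref{nongeneric} for the other
case). The $\overline{\mathbb{Z}}_l$-valued functions in this model form a
lattice $\mathbb{W}^0(\Pi,\psi_E)$, on which $\GL_n(E)\rtimes\Gamma$ acts.

\begin{theorem}\label{main}
Let $l$ and $p$ be any two distinct primes, and let $\pi$ and $\Pi$ be as
above. Then $J_l(\pi)^{(l)}$ is a sub-quotient of the $\GL_n(F)$-module
$H=\Tate(\mathbb{W}^0(\Pi,\psi_E))$, and every irreducible generic
sub-quotient of $H$ is isomorphic to it. It occurs exactly once in
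$H\otimes_{\overline{\mathbb{Z}}_l}\overline{\mathbb{F}}_l$.
\end{theorem}

The multiplicity is counted after tensoring because $H$ is a module over
$\overline{\mathbb{Z}}_l/l\overline{\mathbb{Z}}_l$, which is not a field.

The proof in \cite{DN24} compares Rankin--Selberg functional equations
over $E$ and over $F$, by induction on $n$. It works in families over the
integral Bernstein center. It needs the description of this center by
Galois deformation rings, together with $\gamma$-factors, Kirillov models
and a converse theorem in families. Another route goes through the work of
Feng (\cite{Fen23}; see \cite{Fen24} for function fields), who proves the
functoriality conjecture for Fargues--Scholze parameters by Smith theory on
moduli of local shtukas. Besides the basic formalism of smooth
representations, we use two inputs, both of which already underlie the
statement of the theorem. One is the theory of integral structures of
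Vign\'eras, which defines $J_l(\pi)$ and $\mathbb{W}^0(\Pi,\psi_E)$. The
other is the Shintani identity between locally integrable characters,
which defines $\Pi$.

Let us describe the argument. For $K=F$ or $E$, let $e_m^K$ be the
projector onto the vectors fixed by $1+p^mM_n(\mathfrak{o}_K)$. Call
$g\in\GL_n(F)$ \emph{good} if no ratio of two of its eigenvalues is a
primitive $l$-th root of unity. For good $g$ and large $m$, a change of
variables in the Shintani identity gives
$$
\tr(g e_m^E\sigma\mid\Pi)=\tr\big((g e_m^F)^l\mid\pi\big).
$$
Modulo $l$, the right side is a value of the character of
$r_l(\pi)^{(l)}$. The left side is a value of a sum of characters of
subrepresentations of $\Tate(V)$, where $V$ is the reduction of the
lattice. Now every element becomes good when raised to a suitable power of
$l$, and $\tr(a^l)=\tr(a)^l$ in characteristic $l$. So the two characters
agree everywhere. Characters in characteristic $l$ only determine
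multiplicities modulo $l$, but this is enough, since $J_l(\pi)$ has
multiplicity one.

Several steps have precedents. The change of variables is an instance of
Harish-Chandra's descent. Yamauchi (\cite{Yam21}) proved an explicit
transfer for principal congruence subgroups, which is close to the case
$g=1$ above. The passage to $l$-power powers is Brauer's argument that a
modular character of a finite group is determined on $l$-regular elements.
Lemma \ref{average} is the orbit count behind the Brauer homomorphism of
\cite{TV16}, and versions of Lemma \ref{whittaker} appear in
\cite[Section 6]{DN22} and \cite[Section 3]{DN25}; we prove both lemmas
here. For finite reductive groups, Tate cohomology has been related to
Shintani descent in \cite{Ron16}, in \cite{DN25}, and by Cotner
(\cite[Corollary 1.4.2]{Cot26}), whose bound applies to representations
defined over the maximal unramified extension of $\mathbb{Q}_l$.

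\section{Integral representations and Base change}\label{prelim}
In this section, we fix notation and state the known results that we use.

\subsection{}
Let $C=\overline{\mathbb{Q}}_l$, with valuation ring $\OO$, maximal ideal
$\mm$ and residue field $\FF$. We identify $C$ with $\mathbb{C}$ as an
abstract field. Nothing changes if $C$ is an algebraic closure of the
fraction field of the Witt vectors of $\FF$, as in the body of
\cite{DN24}.

For $K=F$ or $E$ and $m\geq1$, put $G_K=\GL_n(K)$ and
$U_m(K)=1+p^mM_n(\mathfrak{o}_K)$. All $\OO[G_K]$-modules are smooth. Since
$p\in\OO^\times$, a compact pro-$p$ subgroup $U$ of $G_K$ and a smooth
character $\chi:U\to\OO^\times$ define on every such module the projector
$$
e_{U,\chi}v=\int_U\chi(u)^{-1}uv\,du,\qquad {\rm vol}(U)=1.
$$
We write $e_m^K$ for $e_{U_m(K),1}$. For a $\Gamma$-module $M$, we put
$\Tate(M)=M^\Gamma/(1+\sigma+\cdots+\sigma^{l-1})M$. This group is killed
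by $l$.

Let $\HH$ be the Hecke algebra of $G_F$ over $\FF$. For $g\in G_F$, the
element $ge_m^F$ of $\HH$ is a non-zero multiple of the characteristic
function of $gU_m(F)$. On an admissible $\FF$-representation $T$, each
$f\in\HH$ has finite rank, and we put $\Theta_T(f)=\tr(f\mid T)$.
Irreducible representations are admissible. For $e=e_m^F$, the exact
functor $\tau\mapsto e\tau$ gives a bijection from the classes of
irreducible $\tau$ with $e\tau\neq0$ to the classes of simple
$e\HH e$-modules (\cite[I.6.3 and II.2.8]{Vig96}).

\subsection{}\label{derivative}
Let $N_K\subset G_K$ be the upper unitriangular subgroup, and let
$\Psi(x)=\psi_E(\sum_i x_{i,i+1})$ for $x\in N_E$. This character is
$\Gamma$-invariant. Its restriction to $N_F$ is the non-degenerate
character attached to $\psi_F^l$. Let $D_K(M)$ be the module of
$(N_K,\Psi)$-coinvariants of an $\OO[G_K]$-module $M$. An irreducible $M$
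is \emph{generic} if $D_K(M)\neq0$. This notion does not depend on the
non-degenerate character, so it is preserved by Frobenius twist.

Write $N_E$ as the union of an increasing sequence of $\Gamma$-stable
compact open subgroups $N_j$, and put
$\epsilon_j^K=e_{N_j\cap G_K,\Psi}$. The kernel of $M\to D_K(M)$ is the
union of the kernels of the $\epsilon_j^K$, and
$\epsilon_{j+1}^K\epsilon_j^K=\epsilon_{j+1}^K$. Hence
\begin{equation}\label{limit}
D_K(M)=\varinjlim\big(M\xrightarrow{\epsilon_1^K}M
\xrightarrow{\epsilon_2^K}M\longrightarrow\cdots\big).
\end{equation}
In particular, $D_K$ is exact and commutes with $\otimes_\OO\FF$.

Suppose that $M$ is an $\FF$-representation with $\dim D_K(M)=1$, and that
$M_1/M_2$ is an irreducible generic sub-quotient of $M$. Then $D_K$ kills
$M_2$ and $M/M_1$. So $M_1/M_2$ is the only irreducible generic
sub-quotient of $M$ up to isomorphism, and it occurs once.

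\subsection{}\label{lattices}
A \emph{lattice} in a finite length $C$-representation $\rho$ of $G_K$ is a
$G_K$-stable $\OO$-submodule $\LL$ spanned by a $C$-basis, and $\rho$ is
\emph{integral} if it has one. The direct summand $e_m^K\LL$ is then free
of rank $\dim e_m^K\rho$. Thus traces of integral Hecke operators commute
with reduction modulo $\mm$. We use the following results of Vign\'eras.
\begin{enumerate}
\item The representation $\LL/\mm\LL$ has finite length, and its
semisimplification $r_l(\rho)$ does not depend on $\LL$
(\cite[II.5.11]{Vig96}).
\item If $\rho$ is irreducible, integral and generic, then $r_l(\rho)$ has
exactly one generic constituent $J_l(\rho)$, and its multiplicity is one
(\cite[1.8.4]{Vig01}).
\item For such $\rho$, the $\OO$-valued functions in the Whittaker model
form a lattice (\cite[Theorem 2]{Vig04}).
\end{enumerate}

\subsection{}\label{basechange}
Let $\pi$ and $\Pi$ be as in the introduction. We realise $\Pi$ in its
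Whittaker model. Since $\Pi\circ\sigma\simeq\Pi$, uniqueness of this model
shows that $(\sigma W)(x)=W(\sigma^{-1}(x))$ extends $\Pi$ to
$G_E\rtimes\Gamma$. The map $W\mapsto W(1)$ identifies $D_E(\Pi)$ with $C$,
with trivial action of $\Gamma$.

Recall also why $\Pi$ is integral. An irreducible representation is
integral exactly when the members of its cuspidal support have integral
central characters (\cite[II.4.12]{Vig96}). This property passes from $\pi$
to $\Pi$, because a cuspidal representation with central character $\omega$
lifts to a product of Galois conjugate cuspidal representations, with
central character $\omega\circ{\rm N}_{E/F}$
(\cite[Chapter 1, Section 6]{AC89}). So $\mathbb{W}^0(\Pi,\psi_E)$ is a
$\Gamma$-stable lattice in $\Pi$.

The character of $\pi$ is given by a locally integrable class function
$\theta_\pi$, which is locally constant on the regular semisimple set
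(\cite{HC99}). We set $\theta_\pi=0$ outside this set. Then $\theta_\pi(y)$
depends only on the characteristic polynomial of $y$, so it makes sense for
every $y\in G_E$ whose characteristic polynomial lies in $F[X]$. This
applies to
$$
\mathcal{N}x=x\,\sigma(x)\cdots\sigma^{l-1}(x),\qquad x\in G_E,
$$
since $\sigma(\mathcal{N}x)=x^{-1}(\mathcal{N}x)x$. The \emph{Shintani
identity} states that $\theta_\pi\circ\mathcal{N}$ is locally integrable on
$G_E$, and that
\begin{equation}\label{shintani}
\tr(\Pi(f)\sigma)=\int_{G_E}f(x)\,\theta_\pi(\mathcal{N}x)\,dx,
\qquad f\in C_c^\infty(G_E,C).
\end{equation}
For generic representations, this is the definition of base change in
\cite[Chapter 1, Definition 6.1]{AC89}, combined with the local
integrability of twisted characters (\cite[Chapter 1, Proposition
2.2]{AC89}, \cite{Clo87}).

The identity holds equally if base change is defined through the Langlands
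classification. Indeed, it holds for tempered $\pi$, and it is preserved by
twisting and by parabolic induction (\cite[Chapter 1, Theorem 6.2 and
Section 6.2]{AC89}). It therefore holds for standard modules, and an
irreducible generic representation equals its standard module
(\cite[Theorem 9.7]{Zel80}).

\section{Characters on congruence cosets}
In this section, we evaluate \eqref{shintani} near good elements. We then
show that these elements suffice to determine a character over $\FF$.

\subsection{}\label{good}
Let $\Omega\subset G_F$ be the set of good elements. The eigenvalues of
$\Ad(g)$ on $M_n(F)$ are the ratios of the eigenvalues of $g$. So $\Omega$
is the open set where $1+\Ad(g)+\cdots+\Ad(g)^{l-1}$ is invertible.

For every $g\in G_F$, we have $g^{l^r}\in\Omega$ for some $r\geq0$. Indeed,
$\alpha^{l^r}$ has order $l$ only if $\alpha$ has order $l^{r+1}$, so each
of the finitely many ratios $\alpha$ excludes at most one value of $r$.

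\subsection{Descent}
Let $A$ be either the field $E$, or the algebra $F^l$ with
$\sigma(x_1,\dots,x_l)=(x_2,\dots,x_l,x_1)$. In both cases $A^\sigma=F$.
Let $\mathfrak{o}_A$ be the maximal order of $A$, and put
$\mathfrak{g}_m=p^mM_n(\mathfrak{o}_A)$ and $U_m(A)=1+\mathfrak{g}_m$. In
this subsection, each integral is taken for the Haar measure that gives its
domain volume one. The map $Z\mapsto g(1+Z)$ identifies these measures on
$\mathfrak{g}_m$ and on $gU_m(A)$.

\begin{lemma}\label{descent}
Let $\Phi:\GL_n(A)\to\mathbb{C}$ be a locally integrable Borel function
such that $\Phi(y^{-1}x\sigma(y))=\Phi(x)$ for all $x$ and $y$. Let
$g\in\Omega$. Then, for all large $m$,
$$
\int_{gU_m(A)}\Phi(x)\,dx=\int_{gU_m(F)}\Phi(h)\,dh.
$$
\end{lemma}
\begin{proof}
Let $P=l^{-1}(1+\sigma+\cdots+\sigma^{l-1})$, the projector of $M_n(A)$
onto $M_n(F)$. The $F$-linear operators $\sigma$ and $\Ad(g)^{-1}$ commute
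and preserve $\ker P$. On $\ker P$, all eigenvalues of the first are
primitive $l$-th roots of unity, and no eigenvalue of the second is. Hence
$B=\sigma-\Ad(g)^{-1}$ is invertible on $\ker P$. Put $Q=B^{-1}(1-P)$, and
define $\phi(Z)$, for $Z$ near $0$ in $M_n(A)$, by
\begin{equation}\label{phi}
g\,(1+\phi(Z))=(1+QZ)^{-1}\cdot g\,(1+PZ)\cdot\sigma(1+QZ).
\end{equation}
The map $\phi$ is $F$-analytic, it fixes $0$, and its differential at $0$
is $P+BQ=1$.

Give $M_n(A)$ the maximum norm in an $\mathfrak{o}_F$-basis of
$M_n(\mathfrak{o}_A)$. For large $m$, the map $Z\mapsto\phi(Z)-Z$ is
$\frac12$-Lipschitz on $\mathfrak{g}_m$. By the ultrametric inequality,
$\phi$ is then an isometry of $\mathfrak{g}_m$ into itself. It induces an
injection, hence a permutation, of each finite set
$\mathfrak{g}_m/\mathfrak{g}_j$, and so it preserves the Haar measure.
Using \eqref{phi} and the invariance of $\Phi$, we get
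$$
\int_{\mathfrak{g}_m}\Phi(g(1+Z))\,dZ
=\int_{\mathfrak{g}_m}\Phi(g(1+\phi(Z)))\,dZ
=\int_{\mathfrak{g}_m}\Phi(g(1+PZ))\,dZ.
$$
Since $l\neq p$, the homomorphism $P$ maps $\mathfrak{g}_m$ onto
$p^mM_n(\mathfrak{o}_F)$, and so it carries one Haar measure to the other.
This gives the formula. The same computation for $|\Phi|$ shows that its
right side converges absolutely.
\end{proof}

\begin{proposition}\label{identity}
Let $g\in\Omega$. For all large $m$, we have
$$
\tr(ge_m^E\sigma\mid\Pi)=\tr\big((ge_m^F)^l\mid\pi\big).
$$
\end{proposition}
\begin{proof}
By \eqref{shintani}, the left side is the integral of
$\theta_\pi(\mathcal{N}x)$ over $gU_m(E)$. The right side is the integral
of $\theta_\pi(x_1x_2\cdots x_l)$ over
$gU_m(F^l)=gU_m(F)\times\cdots\times gU_m(F)$; this function is locally
integrable by Fubini's theorem. Both functions are invariant under
$x\mapsto y^{-1}x\sigma(y)$, and both restrict to
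$h\mapsto\theta_\pi(h^l)$ on $G_F$. By Lemma \ref{descent}, both sides are
equal to $\int_{gU_m(F)}\theta_\pi(h^l)\,dh$.
\end{proof}

\subsection{Modular characters}
We now turn to representations of $G_F$ over $\FF$.

\begin{lemma}\label{rigidity}
Let $S$ and $T$ be admissible $\FF$-representations of $G_F$, with $S$ of
finite length. Suppose that, for each $g\in\Omega$, we have
$\Theta_S(ge_m^F)=\Theta_T(ge_m^F)$ for all large $m$. Then
$\Theta_S=\Theta_T$, and every irreducible $\tau$ whose multiplicity in $S$
is prime to $l$ is a sub-quotient of $T$.
\end{lemma}
\begin{proof}
Put $\Delta=\Theta_S-\Theta_T$. Let $X\supseteq\Omega$ be the set of $g$
such that $\Delta(ge_m^F)=0$ for all large $m$. Then $\Delta(f)=0$ for
every $f\in\HH$ supported in $X$. Indeed, the support of $f$ is covered by
finitely many cosets $gU_m(F)$ on which $f$ is constant and for which
$\Delta(ge_m^F)=0$. Two such cosets are nested or disjoint, so the maximal
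ones partition the support.

Let $g\in G_F$, and choose a power $q$ of $l$ with $g^q\in\Omega$. For
large $m$, the support of $(ge_m^F)^q$ lies in the open set $\Omega$. An
operator $a$ of finite rank over $\FF$ satisfies $\tr(a)^q=\tr(a^q)$, as
one sees from its eigenvalues. Hence
$$
\Delta(ge_m^F)^q=\Delta\big((ge_m^F)^q\big)=0.
$$
So $X=G_F$, and $\Delta=0$.

The rest is the usual independence of characters. Choose $e=e_m^F$ with
$e\tau\neq0$. By the density theorem, some $f\in e\HH e$ has trace $1$ on
$e\tau$ and trace $0$ on the other simple constituents of the finite
dimensional module $eS\oplus eT$. Then $\Theta_T(f)=\Theta_S(f)\neq0$, so
$e\tau\simeq M_1/M_2$ for some submodules $M_2\subset M_1$ of $eT$. The
representation $T'=\HH M_1/\HH M_2$ is generated by the simple module
$eT'=M_1/M_2$. It therefore has an irreducible quotient $\tau'$ with
$e\tau'\simeq e\tau$, and then $\tau'\simeq\tau$.
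\end{proof}

\section{Tate cohomology of smooth modules}
In this section, we compare averaging over $E$ with averaging over $F$.
This one comparison gives both the Whittaker coinvariants and the traces
that we need.

\subsection{}
Let $M$ be a smooth $\OO[G_E\rtimes\Gamma]$-module. Then $\Tate(M)$ is a
smooth $\OO[G_F]$-module.

\begin{lemma}\label{average}
Let $U$ be a $\Gamma$-stable compact pro-$p$ subgroup of $G_E$, and let
$\chi:U\to\OO^\times$ be a smooth $\Gamma$-invariant character. Then
$e_{U,\chi}$ commutes with $\sigma$, and it induces $e_{U^\Gamma,\chi}$ on
$\Tate(M)$.
\end{lemma}
\begin{proof}
The first assertion is clear. Let $v\in M^\Gamma$. Choose $j$ such that
$U'=U\cap U_j(E)$ fixes $v$ and lies in $\ker\chi$. Then
$$
e_{U,\chi}v=[U:U']^{-1}\sum_{u\in U/U'}\chi(u)^{-1}uv.
$$
Each free $\Gamma$-orbit in $U/U'$ contributes an element of
$(1+\sigma+\cdots+\sigma^{l-1})M$. A $\Gamma$-stable coset $uU'$ is an
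inverse limit of finite $\Gamma$-sets of $p$-power order. Each of these has
a fixed point, so $uU'$ has one by compactness. Thus
$(U/U')^\Gamma=U^\Gamma/(U')^\Gamma$, and
$[U:U']\equiv[U^\Gamma:(U')^\Gamma]$ modulo $l$. The lemma follows, since
$l$ kills $\Tate(M)$.
\end{proof}

\begin{lemma}\label{whittaker}
There is an isomorphism $D_F(\Tate(M))\simeq\Tate(D_E(M))$, natural in $M$.
\end{lemma}
\begin{proof}
Apply $\Tate$, which commutes with direct limits, to \eqref{limit} for
$K=E$. By Lemma \ref{average}, the result is the limit \eqref{limit} for
$K=F$ and the module $\Tate(M)$.
\end{proof}

\subsection{Traces}
Let $V$ be an admissible $\FF[G_E\rtimes\Gamma]$-module, and put
$t=\sigma-1$. On $V$, we have $t^l=0$ and
$t^{l-1}=1+\sigma+\cdots+\sigma^{l-1}$. For $0\leq i\leq l-1$, put
$$
V_i=V^\Gamma\cap t^iV,\qquad T_i(V)=V_i/V_{l-1}.
$$
Since $V_{l-1}=t^{l-1}V$, each $T_i(V)$ is a $G_F$-subrepresentation of
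$T_0(V)=\Tate(V)$. Let $T(V)$ be the direct sum of the $T_i(V)$.

\begin{lemma}\label{trace}
The representation $T(V)$ is admissible. For all $g\in G_F$ and $m\geq1$,
we have
$$
\tr(ge_m^E\sigma\mid V)=\Theta_{T(V)}(ge_m^F).
$$
\end{lemma}
\begin{proof}
The operator $a=ge_m^E$ has finite rank and commutes with $t$. By Lemma
\ref{average}, it induces $ge_m^F$ on each $T_i(V)$. The case $g=1$ shows
that $T(V)$ is admissible.

As $at$ is nilpotent, we have $\tr(a\sigma\mid V)=\tr(a\mid V)$. Filter $V$
by the kernels of the powers of $t$. The map $t^i$ identifies
$\ker t^{i+1}/\ker t^i$ with $V_i$, compatibly with $a$. Therefore
$$
\tr(a\mid V)=\sum_{i=0}^{l-1}\tr(a\mid V_i)
=\sum_{i=0}^{l-1}\tr(a\mid T_i(V))+l\cdot\tr(a\mid V_{l-1}),
$$
and the last term is zero in $\FF$.
\end{proof}

\section{Tate cohomology of base change lifts}
In this section, we combine the preceding results. Let $\LL$ be any
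$\Gamma$-stable lattice in $\Pi$, for instance $\mathbb{W}^0(\Pi,\psi_E)$,
and put $V=\LL/\mm\LL$.

\subsection{}
We first obtain the reduction of the Shintani identity modulo $\mm$.

\begin{theorem}\label{modl}
The representations $T(V)$ and $r_l(\pi)^{(l)}$ have the same character. If
the multiplicity of an irreducible representation $\tau$ in $r_l(\pi)$ is
prime to $l$, then $\tau^{(l)}$ is a sub-quotient of $\Tate(V)$.
\end{theorem}
\begin{proof}
Let $g\in\Omega$, and let $m$ be large. By Lemma \ref{trace} and the
reduction of Proposition \ref{identity},
$$
\Theta_{T(V)}(ge_m^F)=\tr(ge_m^E\sigma\mid V)
=\Theta_{r_l(\pi)}\big((ge_m^F)^l\big)
=\Theta_{r_l(\pi)}(ge_m^F)^l
=\Theta_{r_l(\pi)^{(l)}}(ge_m^F).
$$
Now apply Lemma \ref{rigidity}. An irreducible sub-quotient of $T(V)$ is a
sub-quotient of some $T_i(V)$, and hence of $\Tate(V)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
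Put $H=\Tate(\LL)$ and $J=J_l(\pi)^{(l)}$. Since $J_l(\pi)$ has
multiplicity one in $r_l(\pi)$, Theorem \ref{modl} shows that $J$ is a
sub-quotient of $\Tate(V)$. It remains to pass from $\Tate(V)$ to $H$, by
means of the natural map $\varphi:H\to\Tate(V)$.

\subsubsection{}
By exactness, $I=D_E(\LL)$ is an $\OO$-submodule of $D_E(\Pi)=C$, and
$\Gamma$ acts trivially on it. Also $D_E(V)=I/\mm I$. By Lemma
\ref{whittaker}, the map $D_F(\varphi)$ is the projection
$$
D_F(H)=I/lI\longrightarrow I/\mm I=D_F(\Tate(V)).
$$
The target is non-zero, because $J$ is generic. As $\OO$ is a valuation
ring, any element of $I\setminus\mm I$ generates $I$. So we may identify
$D_F(\varphi)$ with the projection $\OO/l\OO\to\FF$.

\subsubsection{}\label{step2}
Let $H'$ be an $\OO[G_F]$-submodule of $H$ with $D_F(H')=D_F(H)$. Then
$D_F$ kills $\Tate(V)/\varphi(H')$. So $J$ is a sub-quotient of
$\varphi(H')$, which is a quotient of $H'/\mm H'$. Moreover
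$D_F(H'/\mm H')=\FF$. By Subsection \ref{derivative}, $J$ is the only
irreducible generic sub-quotient of $H'/\mm H'$, and it occurs once. The
case $H'=H$ proves the first and the last assertions of the theorem.

\subsubsection{}
Finally, let $\tau=H_1/H_2$ be any irreducible generic sub-quotient of $H$.
Every element of $\mm$ is nilpotent modulo $l$, so $\mm$ kills $\tau$.
Choose $c\in\OO$ whose class in $D_F(H)=\OO/l\OO$ lies in $D_F(H_1)$ but
not in $D_F(H_2)$. Let $H'$ be the kernel of the map $H\to H/H_1$ given by
multiplication by $c$. This map becomes zero after applying $D_F$, so
$D_F(H')=D_F(H)$. Multiplication by $c$ also gives a map $H'\to\tau$, which
is non-zero after applying $D_F$, and is therefore surjective. Thus $\tau$
is a quotient of $H'/\mm H'$, and $\tau\simeq J$ by \ref{step2}.\qed

\begin{remark}\label{nongeneric}
If base change is defined through the Langlands classification, the lift of
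a generic representation need not be generic. For example, let $\eta\neq1$
be a character of $F^\times/{\rm N}_{E/F}(E^\times)$. The irreducible
principal series $1\times\eta|\cdot|_F$ of $\GL_2(F)$ lifts to a character
of $\GL_2(E)$, and then $\mathbb{W}^0(\Pi,\psi_E)$ is not defined. In such a
case, one may take for $\Pi$ the standard module of the lift. It has finite
length, and $D_E(\Pi)$ is a line. It satisfies \eqref{shintani}, as
recalled in Subsection \ref{basechange}. Normalising $\sigma$ to act
trivially on $D_E(\Pi)$ changes this identity at most by an $l$-th root of
unity, which is $1$ modulo $\mm$. No other property of $\Pi$ was used. So
the conclusions of Theorems \ref{main} and \ref{modl} hold for every
$\Gamma$-stable lattice in the standard module.
\end{remark}

\end{document}
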